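\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Skel}{\mathsf{Skeleton}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Linear-Size Coresets for Maximum Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best approximation ratio of a linear-size \emph{randomized composable coreset} for maximum matching. The edges of an $n$-vertex graph are dealt at random to $k$ players, each player keeps a subgraph of its share, and the union of these subgraphs should contain a large matching. Kapralov, Maystre and Tardos showed that in bipartite graphs the matching skeleton, which has at most $n-1$ edges, has ratio between $1/2-o(1)$ and $2/3+o(1)$. The best ratio known for any near-linear size was $2/3-\eps$, obtained by Assadi et al.\ with $n\cdot\mathrm{poly}(\eps^{-1},\log n)$ edges.

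We prove that the matching skeleton has ratio $2/3-O(k^{-1/4})$, and we obtain the same ratio in general graphs with at most $n$ edges per player. We also prove that no other coreset does better. Ratio $2/3+\eps$ requires $\omega(n)$ edges whenever $k=\omega(1)$ and $k=o(n)$, and it requires $n^{1+\Omega(1/\log\log n)}$ edges when $\log_2 n\le k\le n^{1-\Omega(1)}$.
\end{abstract}

\section{Introduction}

Randomized composable coresets allow $k$ machines to solve a graph problem with one message each. Every edge is given to a random machine, every machine reduces its share to a small subgraph, and the problem is solved on the union of these subgraphs (see Section~\ref{sec:coresets}). The two quantities of interest are the number of edges that a machine keeps and the quality of the final solution.

For maximum matching, Assadi and Khanna~\cite{AK17} showed that keeping a maximum matching gives a constant approximation. Assadi, Bateni, Bernstein, Mirrokni and Stein~\cite{ABB19} raised the constant to nearly $1/3$. They also reached $2/3-\eps$ by keeping an edge-degree constrained subgraph (EDCS) with $n\cdot\mathrm{poly}(\eps^{-1},\log n)$ edges. Kapralov, Maystre and Tardos~\cite{KMT20} proposed the much smaller \emph{matching skeleton} of~\cite{GKK12}, which is a forest. They proved a ratio of $1/2-o(1)$ for bipartite graphs, provided that $k=\omega(1)$ and the maximum matching has size $\omega(k\log n)$. They also gave a graph on which the ratio of this coreset is at most $2/3+o(1)$.

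Our main result closes this gap. It needs neither bipartiteness nor a bound on the matching size.

\begin{theorem}\label{thm:intro-main}
Maximum matching in general graphs has a $(2/3-9k^{-1/4})$-approximate randomized composable coreset of size at most $n$, computable in polynomial time. In bipartite graphs the size is at most $n-1$, and any matching skeleton is such a coreset.
\end{theorem}

For $k=\omega(1)$ the ratio is $2/3-o(1)$. For arbitrary $k$ we get ratio $2/3-\eps$ with $O_\eps(n)$ edges (Corollary~\ref{cor:allk}). Our second result shows that the constant $2/3$ cannot be improved by any choice of coreset.

\begin{theorem}\label{thm:intro-lower}
Fix $\eps>0$. If $k=\omega(1)$ and $k=o(n)$, then every $(2/3+\eps)$-approximate randomized composable coreset for bipartite maximum matching has size $\omega(n)$. If $\log_2 n\le k\le n^{1-\Omega(1)}$, then it has size $n^{1+\Omega(1/\log\log n)}$.
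\end{theorem}

\subsection*{Intuition behind our results}

We describe a skeleton through a fractional vertex cover that is determined by the player's graph. If a new edge is not covered, then the player has to keep it. The analysis in~\cite{KMT20} uses either the matching of one player or the kept edges of a fixed optimum $M^*$, whichever is larger. We use both kinds of edges in one matching.

A single skeleton, together with \emph{all} edges of $M^*$ that it leaves uncovered, supports a fractional matching of size $\frac23|M^*|$. Those edges of $M^*$ belong to other players, who may discard them. We therefore average this fractional matching over about $k^{3/4}$ players. After averaging, every skeleton edge has tiny weight, and the weight of an edge of $M^*$ is roughly bounded by the probability that its owner has to keep it. Two different players are only $O(1/k)$-correlated, and this suffices to turn the average into an integral matching.

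For Theorem~\ref{thm:intro-lower} we start from the hard instance of~\cite{GKK12}, in which one of the many induced matchings of a Ruzsa--Szemer\'edi graph is essential. Under a random partition that instance is easy, because a sample of its pendant edges reveals the essential matching. We replace the pendant edges by stars whose sizes have matching moments, so that a sample usually reveals nothing. We also replace each edge of the Ruzsa--Szemer\'edi graph by a block in which the useful edges are hidden among decoys.

\subsection*{Previous results}

Randomized composable coresets originate in submodular maximization~\cite{MZ15,BENW15}. Besides the results above, ratio $1/2-\eps$ is known for weighted matching when edges may be sent to several players~\cite{ABM19}. On the negative side, a constant ratio requires $\Omega(n)$ edges~\cite{AK17}. We know of no earlier result excluding a $(1-\eps)$-approximate coreset of size $O_\eps(n)$.

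The ratio $2/3$ has been beaten in neighboring settings. A suitable EDCS of a \emph{whole} bipartite graph exceeds it~\cite{ABR24}. In random-order streams it was beaten in~\cite{AB21}, and a recent preprint obtains $1-\eps$ in near-linear space~\cite{FHM26}. By Theorem~\ref{thm:intro-lower}, these advances do not extend to coresets.

Our proofs borrow several tools. The description of skeletons in Section~\ref{sec:skeleton} is a continuous version of the EDCS conditions of Bernstein and Stein~\cite{BS15}. The argument that uncovered edges must be kept comes from~\cite{KMT20}. The reweighting in our rounding step comes from work on stochastic matching~\cite{BDH20}. In the lower bound, hiding a matching among degree-one edges is an idea of~\cite{AK17}. The stars come from the dual polynomial for OR~\cite{Spa08,BT13}, read as a pair of locally indistinguishable distributions as in~\cite{BIVW16}.

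\section{Randomized Composable Coresets}\label{sec:coresets}

All graphs are simple, and $\MM(G)$ denotes the maximum matching size of $G$.

\begin{definition}
In a \textbf{random $k$-partition} of $G=(V,E)$, every edge $e$ receives an independent uniform \textbf{owner} $o(e)\in[k]$. The graph $G_i$ has vertex set $V$ and consists of the edges with owner $i$.
\end{definition}

\begin{definition}[\cite{MZ15,KMT20}]
Let $\A$ map each graph on $n$ vertices to one of its subgraphs. It is an \textbf{$\alpha$-approximate randomized composable coreset} for $k$ players if every $n$-vertex graph $G$ satisfies
\[
\E\big[\MM(\widetilde G)\big]\ge\alpha\cdot\MM(G),\qquad\text{where }\widetilde G=\A(G_1)\cup\dots\cup\A(G_k).
\]
Its \textbf{size} is the largest number of edges that $\A$ returns.
\end{definition}

\begin{remark}
As in~\cite{KMT20}, the guarantee is in expectation, whereas~\cite{ABB19} states its guarantee with high probability. Both of our theorems allow $\A$ to depend on $k$, on the player's index, and on private or shared coins that are independent of the input and its partition. In the proofs we fix these coins.
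\end{remark}

\section{Preliminaries and Notation}

We identify a graph on $V$ with its edge set, and write $a^+=\max\{a,0\}$. For nonnegative edge weights $x$, the \textbf{load} of a vertex $v$ is $x(v)=\sum_{e\ni v}x_e$, and $|x|=\sum_e x_e$. We call $x$ a \textbf{fractional matching} if all loads are at most $1$. A \textbf{fractional vertex cover} is a vector $c\in[0,1]^V$ with $c_u+c_v\ge1$ on every edge $uv$, and $|c|=\sum_v c_v$. By linear programming duality, in every graph the maximum of $|x|$ over fractional matchings equals the minimum of $|c|$ over fractional vertex covers.

The next lemma is a standard consequence of Edmonds' description of the matching polytope.

\begin{lemma}\label{lem:edmonds}
Let $0<\eta<1$. If $x$ is a fractional matching with $x_e\le\eta$ for all $e$, then $\MM(\supp x)\ge(1-\eta)|x|$.
\end{lemma}
\begin{proof}
By~\cite{Edm65}, a fractional matching is a convex combination of matchings if every vertex set of odd size $j$ spans weight at most $(j-1)/2$. We check this for $(1-\eta)x$. If $j\ge1/\eta$, the weight is at most $(1-\eta)j/2\le(j-1)/2$. Otherwise it is at most $\eta j(j-1)/2\le(j-1)/2$.
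\end{proof}

The graphs $G_i$ are not independent, but their dependence is weak. The following is a case of the tensorization of maximal correlation~\cite{Wit75}. We include a proof.

\begin{lemma}\label{lem:corr}
Consider a random $k$-partition with $k\ge2$. Let $B\subseteq[k]\setminus\{i\}$, let $G_B=(G_j)_{j\in B}$, and let $X\in[0,1]$ be a function of $G_i$. Then
\[
\Var\big(\E[X\mid G_B]\big)\le\frac{|B|}{4(k-1)(k-|B|)}.
\]
In particular, if $Y\in[0,1]$ is a function of $G_j$ with $j\ne i$, then $|\Cov(X,Y)|\le\frac1{4(k-1)}$.
\end{lemma}
\begin{proof}
Let $\chi_e=(k\cdot\one[e\in G_i]-1)/\sqrt{k-1}$. The products $\chi_S=\prod_{e\in S}\chi_e$ form an orthonormal basis for the functions of $G_i$, so we can write $X=\sum_S\widehat X_S\chi_S$.

We have $\Prob[e\in G_i\mid G_B]=\one[o(e)\notin B]/(k-|B|)$. Hence the variables $h_e=\E[\chi_e\mid G_B]$ are independent, with mean $0$ and variance
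\[
\sigma^2=\frac{|B|}{(k-1)(k-|B|)}\le1.
\]
The owners remain independent given $G_B$, so $\E[\chi_S\mid G_B]=\prod_{e\in S}h_e$. Therefore
\[
\Var\big(\E[X\mid G_B]\big)=\sum_{S\ne\emptyset}\widehat X_S^2\,\sigma^{2|S|}\le\sigma^2\Var(X)\le\sigma^2/4.
\]
For the last claim, take $B=\{j\}$ and apply Cauchy--Schwarz to $\Cov(X,Y)=\Cov(\E[X\mid G_j],Y)$.
\end{proof}

\section{Our coreset: the skeleton of a general graph}\label{sec:skeleton}

In this section we define skeletons without reference to a bipartition, and we prove the two properties needed later.

\begin{definition}
A \textbf{balanced weighting} of a graph $H$ is a vector $x\ge0$ on its edges such that $x(u)+x(v)\ge1$ for every $uv\in H$, with equality whenever $x_{uv}>0$. A \textbf{skeleton} of $H$ is the support of a balanced weighting, provided that the edges of this support have linearly independent incidence vectors in $\mathbb R^V$.
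\end{definition}

\begin{lemma}\label{lem:exist}
Every graph $H$ has a skeleton. A skeleton has at most $n$ edges, and at most $n-1$ if $H$ is bipartite. All balanced weightings of $H$ have the same load vector.
\end{lemma}
\begin{proof}
The function $\frac12\sum_v x(v)^2-|x|$ attains a minimum over $x\ge0$. Its derivative in $x_{uv}$ is $x(u)+x(v)-1$, so a minimizer is balanced. If the incidence vectors of its support are dependent, move along a dependency until some weight becomes zero. This preserves the loads, and repeating it yields a skeleton. The size bounds follow from independence, since in a bipartite graph all incidence vectors lie in one hyperplane.

Let $x,x'$ be balanced, with load vectors $y,y'$. Then
\[
\langle y,y'\rangle=\sum_{uv\in H}x_{uv}(y'_u+y'_v)\ge|x|=\sum_{uv\in H}x_{uv}(y_u+y_v)=\|y\|^2.
\]
Symmetrically $\langle y,y'\rangle\ge\|y'\|^2$. Adding the two inequalities gives $\|y-y'\|^2\le0$.
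\end{proof}

We write $y^H$ for the common load vector, and $\Skel(H)$ for a skeleton selected by an arbitrary rule.

\begin{remark}[Bipartite graphs]\label{rem:bip}
Every matching skeleton in the sense of~\cite{GKK12,KMT20} (see also~\cite{BHR18}) is a skeleton in our sense. There, a bipartite graph is split into blocks $(P_i,Q_i)$ with increasing ratios $\alpha_i=|Q_i|/|P_i|$, such that an edge between $P_i$ and $Q_j$ has $j\le i$. The matching skeleton is the cycle-free support of a weighting inside the blocks with load $\alpha_i$ on $P_i$ and load $1$ on $Q_i$.

Divide the weights in block $i$ by $1+\alpha_i$. The loads at the ends of an edge between $P_i$ and $Q_j$ now sum to $\frac{\alpha_i}{1+\alpha_i}+\frac1{1+\alpha_j}\ge1$, with equality when $i=j$. So the new weighting is balanced. Its support is a forest, and hence has independent incidence vectors.
\end{remark}

\begin{remark}[Computation]\label{rem:time}
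The bipartite weighting above can be computed in polynomial time using maximum flows~\cite{GKK12,KMT20}. For a general graph $H$, compute it in the bipartite double cover. By uniqueness of the loads, the two copies of a vertex have equal load. Averaging the two copies of each edge therefore gives a balanced weighting of $H$, whose support can be reduced as in Lemma~\ref{lem:exist}.
\end{remark}

\begin{definition}
A pair $uv$ of distinct vertices is \textbf{uncovered by $H$} if $y^H_u+y^H_v<1$.
\end{definition}

No edge of $H$ is uncovered by $H$. The first property extends an observation that~\cite{KMT20} made about their canonical vertex cover.

\begin{lemma}\label{lem:forced}
If $e\in H$ is uncovered by $H-e$, then every skeleton of $H$ contains $e$.
\end{lemma}
\begin{proof}
A balanced weighting of $H$ that vanishes on $e$ is also a balanced weighting of $H-e$. If one existed, we would have $y^{H}=y^{H-e}$, and the edge $e$ of $H$ would be uncovered by $H$.
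\end{proof}

The second property is a fractional counterpart of the $2/3$ guarantees known for bipartite skeletons~\cite{GKK12} and for the EDCS~\cite{BS15,AB19,Ber20}.

\begin{lemma}\label{lem:twothirds}
Let $S$ be a skeleton of $H$. Let $M$ be any matching on $V$, and let $U$ consist of the edges of $M$ that are uncovered by $H$. Then $S\cup U$ has a fractional matching of size $\frac23|M|$.
\end{lemma}
\begin{proof}
Let $c$ be a fractional vertex cover of $S\cup U$. By duality it suffices to prove $|c|\ge\frac23|M|$.

Let $x$ be a balanced weighting with support $S$, and let $y=y^H$. Every $y_v$ is less than $1$, because the ends of an edge of $S$ have positive loads that sum to $1$. Put $a_v=y_v/(1-y_v)$. For $uv\in S$ we have $1-y_v=y_u$ and $1-c_v\le c_u$. Hence
\begin{equation}\label{eq:charge}
\sum_v a_v(1-c_v)=\sum_v\sum_{u:\,uv\in S}x_{uv}\frac{1-c_v}{1-y_v}
\le\sum_{u:\,y_u>0}\frac{c_u}{y_u}\sum_{v:\,uv\in S}x_{uv}\le|c|.
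\end{equation}
We claim that every $uv\in M$ satisfies
\begin{equation}\label{eq:edge}
a_u(1-c_u)+a_v(1-c_v)\ge2(1-c_u-c_v).
\end{equation}
This is clear if $c_u+c_v\ge1$. Otherwise $uv\notin U$, so $y_u+y_v\ge1$. Both loads are then positive, and $a_u+a_v\ge y_u/y_v+y_v/y_u\ge2$. Since $1-c_u$ and $1-c_v$ are both at least $1-c_u-c_v>0$, the claim follows.

Summing~\eqref{eq:edge} over $M$ and using~\eqref{eq:charge} gives $|c|\ge2|M|-2|c|$.
\end{proof}

\section{Main Result}\label{sec:main}

We now bound the approximation ratio. Together with Lemma~\ref{lem:exist} and Remarks~\ref{rem:bip} and~\ref{rem:time}, the next theorem proves Theorem~\ref{thm:intro-main}.

\begin{theorem}\label{thm:main}
For every graph $G$ and every $k\ge1$, the graph $\widetilde G=\bigcup_{i=1}^k\Skel(G_i)$ satisfies
\[
\E\big[\MM(\widetilde G)\big]\ge\left(\tfrac23-9k^{-1/4}\right)\MM(G).
\]
\end{theorem}
\begin{proof}
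Let $\eta=k^{-1/4}$. We may assume $\eta\le1/8$, as the bound is trivial otherwise. Let $t=\lceil\eta^{-3}\rceil$, so that $t\le\eta k+1\le k/2$. Fix a maximum matching $M^*$ of $G$ and let $\mu=|M^*|$. We first expose the graphs $\F=(G_1,\dots,G_t)$.

For each $i\le t$, Lemma~\ref{lem:twothirds} gives a fractional matching $z^i+w^i$ of size $2\mu/3$. Here $z^i$ is supported on $\Skel(G_i)$, and $w^i$ is supported on the edges of $M^*$ uncovered by $G_i$. We choose both as functions of $G_i$, and set
\[
z=\frac1t\sum_{i\le t}z^i,\qquad w=\frac1t\sum_{i\le t}w^i.
\]
Then $z+w$ is a fractional matching of size $2\mu/3$ that is determined by $\F$, and $\supp z\subseteq\widetilde G$. The graphs $G_i$ are edge-disjoint, so $z_e\le1/t\le\eta^3$ for every $e$.

The support of $w$ need not lie in $\widetilde G$. For $e\in M^*$, let $A_e$ be the event that $e$ is uncovered by $G_{o(e)}-e$, and let $p_e=\Prob[A_e\mid\F]$. By Lemma~\ref{lem:forced}, $A_e$ implies $e\in\widetilde G$. The following lemma shows that these events are likely enough to replace $w$, and that they are almost pairwise independent.

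\begin{lemma}[Main lemma]\label{lem:main}
The following hold.
\begin{enumerate}
\item[(a)] For every $e\in M^*$, $\E[(w_e-p_e)^+]\le2\eta$.
\item[(b)] For every outcome of $\F$ and all distinct $e,f\in M^*$, $\big|\Prob[A_e\cap A_f\mid\F]-p_ep_f\big|\le8\eta^4$.
\end{enumerate}
\end{lemma}

A second lemma converts such events into an integral matching.

\begin{lemma}[Rounding lemma]\label{lem:round}
Let $0<\eta\le1/8$ and let $M$ be a matching. Let $z,r\ge0$ be fixed edge weights such that $z+r$ is a fractional matching of size $W$, the vector $r$ is supported on $M$, and $z_e\le\eta^3$ for all $e$. Let $(A_e)_{e\in M}$ be events with $\Prob[A_e]\ge r_e$ and $|\Cov(\one_{A_e},\one_{A_f})|\le8\eta^4$ for $e\ne f$. Then
\[
\E\big[\MM\big(\supp z\cup\{e\in M:A_e\text{ occurs}\}\big)\big]\ge(1-3\eta)W-5\eta|M|.
\]
\end{lemma}

Condition on $\F$, and apply Lemma~\ref{lem:round} with $M=M^*$ and $r_e=\min\{w_e,p_e\}$. Its covariance hypothesis is Lemma~\ref{lem:main}(b), and
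\[
W=\tfrac23\mu-\sum_{e\in M^*}(w_e-p_e)^+.
\]
Taking the expectation over $\F$ and using Lemma~\ref{lem:main}(a), we obtain
\[
\E\big[\MM(\widetilde G)\big]\ge(1-3\eta)\left(\tfrac23-2\eta\right)\mu-5\eta\mu\ge\left(\tfrac23-9\eta\right)\mu.\qedhere
\]
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\phi_e(H)$ be the indicator that $e$ is uncovered by $H-e$. It does not depend on whether $e\in H$, and $\one_{A_e}=\phi_e(G_{o(e)})$.

Given $\F$, the graphs $G_{t+1},\dots,G_k$ form a random $k'$-partition of the unexposed edges, where $k'=k-t\ge k/2$. If $e$ is unexposed, then its owner is conditionally independent of the graphs $G_j-e$ with $j>t$, and these graphs are identically distributed. Hence
\begin{equation}\label{eq:pq}
p_e=q_e\quad\text{whenever }o(e)>t,\qquad\text{where }q_e=\E[\phi_e(G_k)\mid\F].
\end{equation}

\emph{Part (a).} If $w^i_e>0$, then $e$ is uncovered by $G_i$. In that case $e\notin G_i$, and so $\phi_e(G_i)=1$. Since $w^i_e\le1$, it follows that
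\[
w_e\le\bar\phi_e:=\frac1t\sum_{i\le t}\phi_e(G_i).
\]
The variables $\bar\phi_e$ and $q_e$ have the same mean $\E[\phi_e(G_1)]$. By Lemma~\ref{lem:corr},
\[
\Var(\bar\phi_e)\le\frac1{4t}+\frac1{4(k-1)}\le\eta^3,
\qquad
\Var(q_e)\le\frac{t}{4(k-1)(k-t)}\le\eta^4.
\]
Using~\eqref{eq:pq} and $\eta\le1/8$, we conclude that
\[
\E[(w_e-p_e)^+]\le\Prob[o(e)\le t]+\E|\bar\phi_e-q_e|\le(\eta+\eta^4)+\eta^{3/2}+\eta^2\le2\eta.
\]

\emph{Part (b).} All probabilities are now conditional on $\F$. If $e$ or $f$ is exposed, then its event is determined and the covariance is zero. So suppose that both are unexposed.

For distinct $i,j>t$, let $X=\phi_e(G_i-f)$ and $Y=\phi_f(G_j-e)$. These variables depend only on the owners of edges other than $e$ and $f$. Therefore
\[
\Prob[A_e\cap A_f\mid o(e)=i,\ o(f)=j]=\E[XY].
\]
Lemma~\ref{lem:corr}, applied to the $k'$-partition, gives $|\E[XY]-\E[X]\E[Y]|\le1/k'$. Moreover $X=\phi_e(G_i)$ unless $f\in G_i$, so $|\E[X]-p_e|\le1/k'$ by~\eqref{eq:pq}. In the same way $|\E[Y]-p_f|\le1/k'$. Thus $|\E[XY]-p_ep_f|\le3/k'$.

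The remaining case $o(e)=o(f)$ has probability $1/k'$. The total error is therefore at most $4/k'\le8/k=8\eta^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Multiply $z$ and $r$ by $1-\eta$, keeping their names. Now $|z|+|r|=(1-\eta)W$, and
\begin{equation}\label{eq:slack}
1-r(v)\ge\eta+z(v)\qquad\text{for every vertex }v.
\end{equation}
When $A_e$ occurs, \emph{select} $e$ with probability $r_e/\Prob[A_e]$, using an independent coin. Let $\xi_e$ indicate that $e$ is selected. Then $\E[\xi_e]=r_e$, and $|\Cov(\xi_e,\xi_f)|\le8\eta^4$ for $e\ne f$.

We move the weight of $z$ away from the selected edges, in the manner of~\cite{BDH20}. Define
\[
\rho_v=\begin{cases}\dfrac{1-\xi_e}{1-r_e}&\text{if }v\in e\in M,\\[6pt] 1&\text{if $M$ does not match $v$,}\end{cases}
\qquad\qquad z'_{uv}=\rho_u\rho_vz_{uv}.
\]
Then $\E[\rho_v]=1$ and $0\le\rho_v\le1/(1-r(v))\le1/\eta$. In particular $z'_{uv}\le\eta$. Also, $z'$ vanishes on all edges that touch a selected edge.

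\emph{The size of $z'$.} If $u$ and $v$ lie in different edges of $M$, then $|\Cov(\rho_u,\rho_v)|\le8\eta^4/\eta^2$. In all other cases $\E[\rho_u\rho_v]\ge1$. Hence
\begin{equation}\label{eq:size}
\E|z'|\ge(1-8\eta^2)|z|.
\end{equation}

\emph{The loads of $z'$.} Let $\Delta_u=\sum_vz_{uv}(\rho_v-1)$. By~\eqref{eq:slack},
\[
z'(u)=\rho_u\big(z(u)+\Delta_u\big)\le\frac{z(u)+\Delta_u}{1-r(u)}\le1+\frac{\Delta_u-\eta}{1-r(u)}.
\]
Since $\Delta_u-\eta\le\Delta_u^2/(4\eta)$, this gives
\begin{equation}\label{eq:over}
(z'(u)-1)^+\le\frac{\Delta_u^2}{4\eta^2}.
\end{equation}
We can write $\Delta_u=-\sum_{e\in M}\theta_{ue}(\xi_e-r_e)$, where $\theta_{ue}=\sum_{v\in e}z_{uv}/(1-r_e)$. From~\eqref{eq:slack} and $\Var(\xi_e)\le1-r_e$ we get
\[
\theta_{ue}\Var(\xi_e)\le2\eta^3,\qquad
\sum_{e\in M}\theta_{ue}\le\frac1\eta,\qquad
\sum_u\theta_{ue}=\sum_{v\in e}\frac{z(v)}{1-r_e}\le2.
\]
The first two bounds imply
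\[
\E[\Delta_u^2]\le\sum_e\theta_{ue}^2\Var(\xi_e)+8\eta^4\Big(\sum_e\theta_{ue}\Big)^2\le10\eta^3\sum_e\theta_{ue}.
\]
The third then gives $\sum_u\E[\Delta_u^2]\le20\eta^3|M|$. By~\eqref{eq:over}, the total excess $T=\sum_u(z'(u)-1)^+$ satisfies $\E[T]\le5\eta|M|$.

\emph{The matching.} Decrease $z'$ at overloaded vertices until it is a fractional matching. This removes weight at most $T$. By Lemma~\ref{lem:edmonds}, the support of the result contains a matching of size at least $(1-\eta)(|z'|-T)$. This matching is vertex-disjoint from the selected edges, so we can add them to it. By~\eqref{eq:size}, the expected size of the union is at least
\[
|r|+(1-\eta)(1-8\eta^2)|z|-5\eta|M|\ge(1-\eta)^2(1-8\eta^2)W-5\eta|M|.
\]
Since $8\eta^2\le\eta$, the lemma follows.
\end{proof}

When $k$ is small, each player can simulate several players.

\begin{corollary}\label{cor:allk}
For every $k\ge1$ and $\eps>0$, maximum matching in general graphs has a $(2/3-\eps)$-approximate randomized composable coreset of size at most $\lceil(9/\eps)^4/k\rceil\cdot n$.
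\end{corollary}
\begin{proof}
Let $\ell=\lceil(9/\eps)^4/k\rceil$. Each player takes a random $\ell$-partition of its graph and keeps a skeleton of every part. The parts form a random $k\ell$-partition of $G$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Limitations of all randomized composable coresets}\label{sec:lower}

In this section $\A$ is an arbitrary coreset, with no restriction on its running time. Theorem~\ref{thm:intro-lower} follows from the next statement by taking $D=\min\{2^k,n/k\}$.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are $c>0$ and $D_0$ such that the following holds whenever $D_0\le D\le\min\{2^k,n/k\}$. Every randomized composable coreset for $k$ players that is $(2/3+\eps)$-approximate on $n$-vertex bipartite graphs has size at least $n\cdot D^{c/\log\log D}$.
\end{theorem}

We need two ingredients. A matching is \emph{induced} if the graph has no other edge between its vertices. The following construction refines one of Fischer et al.~\cite{FLN02}.

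\begin{theorem}[\cite{GKK12}]\label{thm:rs}
Fix $\delta\in(0,1/2)$. For all large $N$ there is a bipartite graph with $N$ vertices on each side whose edges can be partitioned into $t=N^{\Omega_\delta(1/\log\log N)}$ induced matchings, each of size $r=\lceil(1/2-\delta)N\rceil$.
\end{theorem}

The construction is usually given for $N$ of the form $m^{2m}$. For other $N$, take such a graph with parameter $\delta/2$ and sides of size between $N^{1/3}$ and $N^{1/2}$. Use as many disjoint copies as fit, add isolated vertices, and delete surplus edges from each matching.

The second ingredient is also known~\cite{Spa08,BT13,BIVW16}. We prove it in the form we need.

\begin{lemma}\label{lem:stars}
Let $L$ and $1/\delta$ be positive integers, and put $a=4/\delta+1$ and $s=aL^2$. There are distributions $\mathcal D_0,\mathcal D_1$ on subsets of $[s]$ with the following properties.
\begin{itemize}
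\item A sample of $\mathcal D_0$ is empty with probability at least $1-\delta$. A sample of $\mathcal D_1$ is never empty.
\item For every $F\subseteq[s]$ with $|F|\le L$, the intersection of a sample with $F$ has the same law under $\mathcal D_0$ and $\mathcal D_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T=\{0,1\}\cup\{aj^2:1\le j\le L\}$. For $\tau\in T$ put $\psi(\tau)=\prod_{\tau'\in T\setminus\{\tau\}}(\tau'-\tau)^{-1}$. Since $|T|=L+2$, Lagrange interpolation gives
\begin{equation}\label{eq:moments}
\sum_{\tau\in T}\psi(\tau)g(\tau)=0\qquad\text{for every polynomial $g$ of degree at most $L$.}
\end{equation}
We have $\psi(0)>0$ and $\psi(1)<0$. For $1\le j\le L$,
\[
\frac{|\psi(aj^2)|}{\psi(0)}=\frac1{aj^2-1}\prod_{i\in[L]\setminus\{j\}}\frac{i^2}{|i^2-j^2|}
=\frac1{aj^2-1}\cdot\frac{2\,(L!)^2}{(L-j)!\,(L+j)!}\le\frac2{(a-1)j^2}.
\]
These ratios sum to at most $4/(a-1)=\delta$.

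By~\eqref{eq:moments}, the positive and negative parts of $\psi$ have equal mass. Normalize them to probability distributions on $T$. To sample $\mathcal D_0$, draw $\tau$ from the positive part and take a uniform $\tau$-subset of $[s]$. To sample $\mathcal D_1$, do the same with the negative part. The empty set has probability at least $1/(1+\delta)$ under $\mathcal D_0$ and probability $0$ under $\mathcal D_1$.

A uniform $\tau$-subset contains a given set $F'$ with probability $\binom{\tau}{|F'|}/\binom{s}{|F'|}$, which is a polynomial in $\tau$ of degree $|F'|$. So the second property follows from~\eqref{eq:moments} by inclusion--exclusion.
\end{proof}

\paragraph{Parameters.}
Fix $\delta\le\min\{\eps/4,1/4\}$ with $1/\delta$ an integer, and set
\[
a=4/\delta+1,\qquad N=\big\lfloor D^{1/(24a)}\big\rfloor,\qquad L=\lceil\log_2N\rceil,\qquad s=aL^2,\qquad b=k/\delta.
\]
Let $R$ be the graph of Theorem~\ref{thm:rs}, with induced matchings $M_1,\dots,M_t$ of size $r$. Write $\mathrm e$ for Euler's number. If $D_0$ is large enough, then
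\begin{equation}\label{eq:params}
r\le N/2,\qquad 4\mathrm e\,aL\le k,\qquad 2Nb(s+1)\le n.
\end{equation}
The second inequality holds because $L\le k/(24a)+1$ and $k\ge\log_2D_0$. The third holds because $2N(s+1)/\delta\le D\le n/k$.

\paragraph{The hard distribution.}
A \emph{unit} is the following random bipartite graph on $2Nb(s+1)$ vertices.
\begin{itemize}
\item Each vertex of $R$ is replaced by a group of $b$ \emph{core} vertices.
\item Each edge of $R$ is replaced by a \emph{block} between the two groups. A block is the vertex-disjoint union of a complete bipartite graph $K_{k,k}$ of \emph{decoy} edges and a matching of $b-k$ \emph{hidden} edges. It is placed on the two groups by uniformly random bijections, independently for each block.
\item An index $J\in[t]$ is drawn uniformly and independently. The blocks that come from $M_J$, their edges, and their core vertices are called \emph{special}.
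\item Each core vertex has $s$ private leaves and is joined to a random subset of them. Given $J$ and the blocks, these subsets are independent. They have law $\mathcal D_0$ at special core vertices and law $\mathcal D_1$ at the others.
\end{itemize}
The graph $G$ consists of $q=\lfloor n/(2Nb(s+1))\rfloor\ge1$ independent units, padded with isolated vertices.

The next lemma shows that a player cannot single out the hidden edges of a block.

\begin{lemma}\label{lem:block}
Fix a player $i$ and a block. Let $X$ be the number of edges of the block in $\A(G_i)$, and let $K$ be the number of hidden edges among them. Then $\E[K]\le\lambda\,\E[X]+1$, where $\lambda=23/(\delta^2k)$.
\end{lemma}
\begin{proof}
Let $B$ be the part of the block owned by player $i$. Call an edge of $B$ \emph{isolated} if it meets no other edge of $B$. Let $H$ be the number of hidden edges in $B$, all of which are isolated. Let $Y$ be the number of isolated decoys. The variables $H$ and $Y$ are independent.

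The variable $H$ is binomial with mean at most $1/\delta$, so $\E[H^2]\le2/\delta^2$. Counting single decoys and ordered pairs of disjoint decoys gives
\[
m:=\E[Y]=k\left(1-\tfrac1k\right)^{2k-2}\ge\frac{k}{\mathrm e^2},\qquad
\E[Y(Y-1)]=(k-1)^2\left(1-\tfrac1k\right)^{4k-6}=m^2.
\]
Thus $\Var(Y)=m$, and Chebyshev's inequality gives $\Prob[Y<m/2]\le4/m$. It follows that $\E[1/(1+Y)]\le6/m\le45/k$.

The joint law of $B$ and its set of hidden edges is invariant under permutations of each of the two groups, and this pair is independent of the rest of $G_i$. Any permutation of the isolated edges is induced by permutations of the groups that preserve $B$. So, given $G_i$ and $H$, the hidden edges form a uniform $H$-subset of the $H+Y$ isolated edges.

Let $X'\le\min\{X,H+Y\}$ count the isolated edges of $B$ in $\A(G_i)$. If $H\ge1$, the inequality $u\le\lambda+u^2/(4\lambda)$ gives
\[
\E[K\mid G_i,H]=X'\cdot\frac H{H+Y}\le\lambda X'+\frac{X'H^2}{4\lambda(H+Y)^2}\le\lambda X+\frac{H^2}{4\lambda(1+Y)}.
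\]
The final bound also holds if $H=0$. Its last term has expectation at most $90/(4\lambda\delta^2k)\le1$.
\end{proof}

We next show that a player cannot concentrate on the special blocks.

\begin{lemma}\label{lem:index}
Fix a player $i$ and a unit. Let $K$ be the number of hidden edges of the unit in $\A(G_i)$, and let $K^*$ be the number of special edges among them. Then $\E[K^*]\le\E[K]/t+r$.
\end{lemma}
\begin{proof}
Give an owner to every potential leaf edge, whether or not it is present in $G$. Let $\mathcal B$ be the event that, at some core vertex of the unit, player $i$ owns more than $L$ of the $s$ potential leaf edges. By a union bound and~\eqref{eq:params},
\[
\Prob[\mathcal B]\le2Nb\binom s{L+1}k^{-(L+1)}
\le\frac{2Nk}\delta\left(\frac{\mathrm e\,aL}k\right)^{L+1}
\le\frac{2\mathrm e\,aL}{\delta}\cdot N4^{-L}
\le\frac{2\mathrm e\,aL}{\delta N}\le\delta,
\]
where the last step holds for large $D_0$. The number of special hidden edges of the unit owned by player $i$ is independent of $\mathcal B$ and has mean at most $rb/k$. Hence $\E[K^*\one_{\mathcal B}]\le\delta rb/k=r$.

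Now fix all blocks, all owners, and all other units, in such a way that $\mathcal B$ does not occur. Only $J$ and the leaf sets of this unit remain random, and $J$ is still uniform. Player $i$ sees the intersection of each leaf set with a fixed set of size at most $L$. By Lemma~\ref{lem:stars} and the conditional independence of the leaf sets, the joint law of these intersections does not depend on $J$. So, under this conditioning, $\A(G_i)$ is independent of $J$.

Each hidden edge is special for exactly one value of $J$. Therefore $\E[K^*\one_{\neg\mathcal B}]=\E[K\one_{\neg\mathcal B}]/t\le\E[K]/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each unit, the $r$ special blocks are vertex-disjoint and have perfect matchings. Each of the $(2N-2r)b$ other core vertices is joined to a private leaf. So every outcome of $G$ satisfies
\begin{equation}\label{eq:opt}
\MM(G)\ge q(2N-r)b\ge\tfrac32\,qNb.
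\end{equation}

Suppose that $\A$ has size $S\le\delta^3t\,qNb/46$. Let $Z$ be the number of special hidden edges in $\widetilde G$. There are $qtr$ blocks, so by Lemma~\ref{lem:block} each player keeps at most $\lambda S+qtr$ hidden edges in expectation. Summing Lemma~\ref{lem:index} over players and units gives
\[
\E[Z]\le k\left(\frac{\lambda S+qtr}t+qr\right)=\frac{23S}{\delta^2t}+2\delta qrb\le\tfrac32\,\delta\,qNb.
\]

Consider the set consisting of the following vertices:
\begin{itemize}
\item all non-special core vertices, of which there are $q(2N-2r)b\le(1+2\delta)qNb$;
\item all special core vertices that are joined to a leaf, of which there are at most $2\delta qrb\le\delta qNb$ in expectation;
\item one side of the $K_{k,k}$ in each special block, giving $qrk\le\frac12\delta qNb$ vertices;
\item one endpoint of each special hidden edge in $\widetilde G$, giving at most $Z$ vertices.
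\end{itemize}
Because $M_J$ is induced, every edge of a non-special block has a non-special endpoint. Leaf edges and special edges of $\widetilde G$ are covered by construction. So this set is a vertex cover of $\widetilde G$, and
\[
\E\big[\MM(\widetilde G)\big]\le(1+5\delta)\,qNb.
\]
Some fixed outcome of $G$ satisfies the same bound in expectation over the partition and the coins of $\A$. By~\eqref{eq:opt}, the ratio of $\A$ on that graph is at most $\frac23(1+5\delta)<\frac23+\eps$.

Hence a $(2/3+\eps)$-approximate coreset has size greater than
\[
\frac{\delta^3t\,qNb}{46}\ge\frac{\delta^3t}{184(s+1)}\cdot n.
\]
We have $t=D^{\Omega_\eps(1/\log\log D)}$ and $s=O_\eps(\log^2D)$, so this is at least $n\cdot D^{c/\log\log D}$ for suitable $c$ and $D_0$.
\end{proof}

\begin{remark}
By~\eqref{eq:opt}, the hard graphs have $\MM(G)=\Omega_\eps(n/\log^2D)$. A large constant $D$ already defeats any given linear size. So, for $k=\omega(1)$ and $k=o(n/\log n)$, the ratio $2/3$ remains optimal for linear size under the assumption $\MM(G)=\omega(k\log n)$ of~\cite{KMT20}. Theorem~\ref{thm:lower} concerns messages that are subgraphs of the players' inputs, and we do not claim it for arbitrary simultaneous protocols.
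\end{remark}

\end{document}
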